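# The carrots and decorations of the Mandelbrot set have exponent of convergence two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Roesch proved that the dyadic carrots of the Mandelbrot set shrink to points. They and, independently, Dudko proved the same for the decorations of a small copy. We show that in both families at most $C\varepsilon^{-2}\log^5(1/\varepsilon)$ members have diameter greater than $\varepsilon$, and that the exponent $2$ is optimal. We also obtain an explicit landing rate that is uniform over all dyadic parameter rays. The upper bounds use neither parapuzzles nor Yoccoz's theorem on local connectivity.

## 1. Introduction

Let $f_c(z)=z^2+c$, let $M$ be the Mandelbrot set, and let $\Psi:\mathbb C\setminus\overline{\mathbb D}\to\mathbb C\setminus M$ be the Douady–Hubbard uniformization. Put
$$\Gamma(x)=\Psi(e^{2\pi x}),\qquad x\in\mathbb H=\{\operatorname{Re}x>0\}.$$
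A dyadic number $t=m/2^l\in(0,1)$ with $m$ odd has *generation* $l$.

**Carrots.** Let $T\subset\mathbb H\cup\{0\}$ be a closed triangle, or a segment, with a vertex at $0$. The *dyadic carrot* $\Delta_t$ is the closure of $\Gamma(it+2^{-l}(T\setminus\{0\}))$.

**Decorations.** Let $M'\subset M$ be a small copy of period $k\ge2$, primitive or satellite. The angles $\theta_-<\theta_+$ of its root have periodic binary expansions with repeating blocks $a_0,a_1$ of length $k$. Douady's tuning map sends a binary sequence $s$ to the angle
$$\tau(s)=0.a_{s_1}a_{s_2}\ldots$$
If $s^-,s^+$ are the two expansions of a dyadic $t$, the parameter rays of angles $\tau(s^\pm)$ land at a common point of $M'$. The *decoration* $\Delta_t$ is the part of $M$ in the closed sector between these rays. It meets $M'$ only at the landing point, called its *root*. Every point of $M\setminus M'$ in the wake of $M'$ lies in a decoration [PR, Theorem 2].

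For carrots we put $M'=M$, $k=1$, $a_0=0$, $a_1=1$, $\theta_-=0$ and $\theta_+=1$. In both cases, let $\Theta$ be the set of angles $\theta=\tau(s)$ with $s$ an expansion of a dyadic $t\in(0,1)$. If $t$ has generation $l$, put $h_\theta=2^{-kl}$.

### Previous results

Petersen and Roesch [PR] proved that $\operatorname{diam}\Delta_t\to0$ as $l\to\infty$ in both families. Dudko [D1] independently proved this for decorations, also in higher degree. Both proofs pass to a limit parameter and apply Yoccoz's theorem there, and neither bounds the number of members of a given size.

The Yoccoz–Levin inequality [Le, PR] confines the members of diameter greater than $\varepsilon$ to $p/q$-wakes with $q\le C/\varepsilon$. Each such wake, however, contains infinitely many members. Local connectivity of $M$ is now known at many more parameters (see [D2, DL, KKL]), but local connectivity by itself gives no counting bound. I know of no earlier quantitative form of either shrinking theorem.

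### New results

**Theorem A.** *Let $(\Delta_t)$ be a family of dyadic carrots, or the family of decorations of any small copy.*

1. *There is a constant $C$ such that, for $0<\varepsilon<1/2$,*
$$\#\{t:\operatorname{diam}\Delta_t>\varepsilon\}\le C\varepsilon^{-2}\log^5(1/\varepsilon).$$
*In particular, $\sum_t(\operatorname{diam}\Delta_t)^s<\infty$ for every $s>2$.*
2. *For every $0<s<2$, $\sum_t(\operatorname{diam}\Delta_t)^s=\infty$.*

**Theorem B.** *There is a constant $C$ such that, for all $\theta\in\Theta$ and all integers $J\ge2$,*
$$\operatorname{diam}\Gamma\big((0,2^{-J}h_\theta]+i\theta\big)\le C\,\frac{\log J}{\sqrt J}.$$
*Moreover, put $d_l=\sup\{\operatorname{dist}(\Gamma(x),M):0<\operatorname{Re}x\le2^{-kl}\}$. Then every member of generation $l$ satisfies*
$$\operatorname{diam}\Delta_t\le C\,d_l^{1/3}\log(2+1/d_l).$$

Since $d_l\to0$, either theorem implies both shrinking theorems for $M$. I do not decide the endpoint $s=2$. I also do not treat the parabolic Mandelbrot set or higher degrees, which are covered qualitatively in [PR] and [D1] respectively.

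### Method and credits

We bound the distance from $c$ to $M$ by an area in the dynamical plane (§3). We then show that this area decays exponentially along each ray of angle $\theta\in\Theta$. The rate is explicit in the multiplier of one cycle (§§4–5). An area count in the parameter plane finishes the upper bounds (§6).

The surgery in §3 is the standard Douady–Hubbard way of moving an escaping critical value. Section 4 is a quantitative form of the length–area arguments of Pommerenke, Levin and Yoccoz. Section 5 is modelled on McMullen's area–modulus inequality, as used in zero-area proofs for Julia sets. Section 7 rests on Shishikura's dimension theorem and on a rescaling argument in the style of Tan Lei.

## 2. Preliminaries

Outside §7, constants denoted by $C$, $O(1)$ and $\asymp$ depend only on $M'$ and $T$. We write $|E|$ for area. Distances between angles are taken in $\mathbb R/\mathbb Z$.

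### Sticks

Put $\omega(x)=\operatorname{Re}x\cdot|\Gamma'(x)|$. For bounded $\operatorname{Re}x$, Koebe's theorems give $\omega(x)\asymp\operatorname{dist}(\Gamma(x),M)$. They also give $\omega(x')\asymp\omega(x)$ and $|\Gamma(x')-\Gamma(x)|\le C\omega(x)$ when $x'$ is at bounded hyperbolic distance from $x$.

For $\theta\in\Theta$ and $j\ge0$ put
$$S_\theta=\Gamma((0,h_\theta]+i\theta),\qquad x_j=2^{-j}h_\theta+i\theta,\qquad c_j=\Gamma(x_j),\qquad \omega_j=\omega(x_j).$$
The arc of $S_\theta$ from $c_j$ to $c_{j+1}$ has diameter $\asymp\omega_j$. If $s^\pm$ are the expansions of $t$, then
$$\operatorname{diam}\Delta_t\le C\big(\operatorname{diam}S_{\tau(s^-)}+\operatorname{diam}S_{\tau(s^+)}\big).\tag{1}$$

For a carrot, this holds because each point of $it+2^{-l}(T\setminus\{0\})$ is at bounded hyperbolic distance from some $x_j$. A decoration is enclosed by its two sticks, its root, and an equipotential arc of angular length at most $2^kh_\theta$. That arc has diameter at most $C\omega_0$, which gives (1).

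### Böttcher coordinates

Let $c=\Gamma(x_c)$ with $x_c=h_c+i\theta$, and write $f=f_c$. Let $G$ be the Green function of $f$ divided by $2\pi$. The inverse Böttcher map, composed with $e^{2\pi x}$, extends to a holomorphic map $\Gamma_c$ on
$$\mathcal D_c=\mathbb H\setminus\{h+it:\ 2^mt\equiv\theta\text{ and }2^mh\le h_c\text{ for some }m\ge1\}$$
(see [PR, Appendix]). It is injective modulo $i\mathbb Z$, its image contains $\{G>h_c/2\}$, and
$$f(\Gamma_c(x))=\Gamma_c(2x),\qquad G(\Gamma_c(x))=\operatorname{Re}x,\qquad\Gamma_c(x_c)=c.$$

If $\theta$ is not periodic, each periodic ray $R_t=\Gamma_c((0,\infty)+it)$ is defined and lands. If $\mathcal C$ is a cycle of angles and $\operatorname{dist}(\theta,\mathcal C)>\kappa h_c$, then
$$\{h+it\in\mathbb H:\operatorname{dist}(t,\mathcal C)\le\kappa h\}\subset\mathcal D_c.\tag{2}$$
Indeed, the set on the left is invariant under doubling and under increasing $h$, and it does not contain $x_c$.

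### Quoted facts

**(F1)** [Mi, §§1–2] The union $\mathcal R$ of the cycles of $\theta_\pm$ does not meet $(\theta_-,\theta_+)$. If $\theta\in(\theta_-,\theta_+)$, the rays $R_{\theta_\pm}$ land at a common repelling point $y$, fixed by $f^k$. Every periodic ray landing at $y$ has its angle in $\mathcal R$.

**(F2)** [DH, Mi] Each dyadic $t\in(0,1)$ lies in the interval $(t_-,t_+)$ of exactly one $p/q$-wake of the main cardioid. The angles $t_\pm$ belong to the cycle of rotation number $p/q$. The arcs $2^\nu(t_-,t_+)$ with $0\le\nu\le q-2$ avoid $0$, so $l\ge q-1$.

The tuned angles $\eta_\pm=\tau(t_\pm)$ belong to one cycle $\mathcal O$ of period $kq$. If $\theta\in(\eta_-,\eta_+)$, then $f$ has a repelling cycle $A$ of period $k$ such that the periodic rays landing on $A$ are exactly those with angles in $\mathcal O$. Exactly $q$ of these rays land at each point of $A$, and $f^k$ permutes them transitively. The rays $R_{\eta_\pm}$ land together.

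**(F3)** (Yoccoz–Levin inequality; [Le] and [PR, Appendix].) In this situation the multiplier $\mu$ of $A$ has a logarithm $\Lambda$ with
$$|\Lambda-2\pi ip/q|^2\le\frac{2\pi k\log2}{q\,\varphi}\operatorname{Re}\Lambda,$$
where $\varphi$ is the angle under which $i[\eta_-,\eta_+]$ is seen from $x_c$.

**(F4)** ([DH], [Mi, §6].) The inverse of the multiplier map of a hyperbolic component extends holomorphically to a neighbourhood of $\overline{\mathbb D}$.

### First estimates

Fix $\theta\in\Theta$, coming from $t$ of generation $l$, and put $n=kl$. Then $\theta_-<\eta_-<\theta<\eta_+<\theta_+$, and $2^n\theta\equiv\theta_0$ for some $\theta_0\in\{\theta_-,\theta_+\}$. By (F1), $\theta$ is not periodic. For $c=c_j$ put
$$\delta=\delta_j=\log|\mu|>0,\qquad r=\Big\lceil\frac q{\min(p,q-p)}\Big\rceil\le q.$$

**Lemma 1.**

(a) *$\operatorname{dist}(\mathcal O,\mathcal R)\ge2^{-k(r+1)}$.*

(b) *$\delta\le C/q$, $\ |\mu-e^{2\pi ip/q}|\le C\sqrt{\delta/q}$, and $|\mu-1|\le C/r$.*

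(c) *There are $\delta_0>0$ and finitely many Lipschitz maps $\gamma:\{|w|\le e^{\delta_0}\}\to\mathbb C$, depending only on $k$ and satisfying $\gamma(\overline{\mathbb D})\subset M$, such that $c=\gamma(\mu)$ for one of them whenever $\delta<\delta_0$.*

*Proof.* (a) Number the points of the rotation cycle $0,\dots,q-1$ in increasing order. Doubling adds $p$ modulo $q$, and the first binary digit is $1$ exactly for the last $p$ points. So runs of zeros are shorter than $q/p$, and runs of ones are shorter than $q/(q-p)$.

The expansion $s$ of any point of this cycle therefore has both digits among its first $r$. Hence $\tau(s)-\theta_-$ and $\theta_+-\tau(s)$ are at least $2^{-kr}$. Every angle of $\mathcal O$ maps to such a $\tau(s)$ in fewer than $k$ doublings. Now apply (F1).

(b) We have $h_c\le2^{-k(q-1)}\le2^k(\eta_+-\eta_-)$, so $\varphi\ge1/C$. Thus $\delta^2\le|\Lambda-2\pi ip/q|^2\le C\delta/q$. Together with $|e^{2\pi ip/q}-1|\le C/r$, this gives all three claims.

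(c) Take the extensions in (F4) for the components of period $k$, and choose $\delta_0$ small. Consider the normalization of the algebraic curve obtained as the closure of $\{(c,z):z\text{ has exact period }k\}$. The multiplier is a proper function on it, because all multipliers tend to infinity with $c$. Each component of the preimage of $\{|\mu|<e^{\delta_0}\}$ therefore contains an open set where $|\mu|<1$. There $c=\gamma(\mu)$ for some $\gamma$, and the identity theorem extends this to the whole component. ∎

Fix $C_0$ such that $\delta\le C_0/e$ always, and put
$$N=\delta^{-1}\log(C_0/\delta).$$
The main estimate, proved in §§3–5, is the following.

**Proposition 2.** *For all $\theta\in\Theta$ and $j\ge0$, with $N$ evaluated at $c_j$,*
$$\omega_j\le C\exp\Big(-\frac{j}{C\,rN}\Big).$$

## 3. The distance to $M$ is bounded by an area

**Lemma 3.** *Let $c=\Gamma(x_c)$ with $h_c\le1/2$. Put $U=\Gamma_c(D(x_c,h_c/10))$ and $E=\bigcup_{m\ge1}f^{-m}(U)$. Then $\omega(x_c)\le7|E|$.*

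*Proof.* Put $R=h_c/10$ and let $|x'-x_c|\le R/2$. The map
$$x\mapsto x+(x'-x_c)(1-|x-x_c|/R)$$
is a homeomorphism of $D(x_c,R)$. It fixes the boundary, sends $x_c$ to $x'$, and has Beltrami coefficient at most $1/3$. Transport it to $U$ by $\Gamma_c$, extend it by the identity, and call the result $\phi$.

The map $\tilde f=\phi\circ f$ is even and equals $f$ outside $f^{-1}(U)$. The sets $f^{-m}(U)$ have disjoint ranges of $G$, so each orbit of $\tilde f$ meets $f^{-1}(U)$ at most once. Pulling back the standard complex structure gives an even, $\tilde f$-invariant Beltrami coefficient. It vanishes off $E$ and is bounded by $1/3$.

Let $\chi(z)=z+a/z+\cdots$ be its principal solution, which is odd. Then $\chi\tilde f\chi^{-1}=f_{c'}$ for some $c'$. Comparing expansions at infinity gives $c-c'=2a$.

On $\{G>0.6h_c\}$, which contains $U$, the map $\chi$ is a conformal conjugacy from $f$ to $f_{c'}$. It therefore preserves Böttcher coordinates. Since $c'=\chi(\tilde f(0))=\chi(\Gamma_c(x'))$, we get $c'=\Gamma(x')$.

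The Beurling transform is an isometry of $L^2$, so $\|\bar\partial\chi\|_2\le\frac13(|E|^{1/2}+\|\bar\partial\chi\|_2)$. Hence $\|\bar\partial\chi\|_2\le\frac12|E|^{1/2}$, and
$$|\Gamma(x')-\Gamma(x_c)|=2|a|=\frac2\pi\Big|\int_E\bar\partial\chi\Big|\le\frac{|E|}\pi.$$
Cauchy's estimate gives $\omega(x_c)\le20|E|/\pi$. ∎

## 4. How fast the periodic rays land

In §§4–5 we take $c=c_j$ and assume
$$j\ge C_1(N+r)\tag{3}$$
for a sufficiently large constant $C_1$. If (3) fails, Proposition 2 follows from $\omega_j\le C$.

By Lemma 1(a), $\operatorname{dist}(\theta,\mathcal O)\ge2^{-n-k(r+1)}>h_c$. By (2), the cones
$$\Sigma_\eta=\{h+it\in\mathbb H:|t-\eta|\le h\},\qquad\eta\in\mathcal O,$$
lie in $\mathcal D_c$. Put $\sigma=k\log2/\delta$ and $d_A(z)=\operatorname{dist}(z,A)$.

**Lemma 4.** *For each $\eta\in\mathcal O$ there is $h_0\in[2^{-CN},1]$ such that*
$$\log d_A(\Gamma_c(x))=\log\delta+\sigma^{-1}\log\frac{\operatorname{Re}x}{h_0}+O(1)\qquad(x\in\Sigma_\eta,\ \operatorname{Re}x\le h_0).\tag{4}$$

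*Proof.* Fix $\alpha\in A$. We treat all rays landing at $\alpha$.

**Step 1: linearization.** Let $\psi$ be the local inverse of $f^k$ fixing $\alpha$. Since $(f^k)''$ is uniformly bounded near $\alpha$, the map $\psi$ is a univalent contraction of a disc about $\alpha$ of radius $\asymp\delta$. Its Koenigs coordinate $\lambda$ is univalent on this disc, with $\lambda'(\alpha)=1$ and $\lambda\circ\psi=\lambda/\mu$.

Let $\rho$ be a small fixed multiple of $\delta$, and put $V=\lambda^{-1}(D(0,\rho))$. Then $V\supset D(\alpha,\rho/2)$, and on $V$ we have
$$|\lambda(z)|\asymp|z-\alpha|=d_A(z),\qquad G\le2^{-k-5}.$$
The torus $(V\setminus\{\alpha\})/\psi$ has area $2\pi\delta$ in the coordinate $\log\lambda$.

The function $G|\lambda|^{-\sigma}$ is $\psi$-invariant, so it attains a maximum on this torus. The map $\lambda^{-1}$ extends to an entire function with derivative $1$ at $0$. By Cauchy's estimate, it takes a value in $\{G\ge1\}$ on the circle of radius $R_0$, for a uniform constant $R_0$. By invariance, the maximum is at least $R_0^{-\sigma}$.

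Choose a maximum point $y_0$ with
$$\rho e^{-T_0-\delta}<|\lambda(y_0)|\le\rho e^{-T_0},$$
where the constant $T_0$ is fixed below. Then $h_0:=G(y_0)\ge(|\lambda(y_0)|/R_0)^\sigma\ge2^{-CN}$. By (3), $h_0\ge h_c$, so $y_0=\Gamma_c(h_0+it)$ for some $t$.

**Step 2: the ray through $y_0$ nearly closes up in the torus.** For integers $s\ge0$ put
$$h_s=2^{ks}h_0,\qquad y_s=\Gamma_c(h_s+it),\qquad D_s=D(h_s+it,h_s/10),$$
$$Q_s=\{h+it':\tfrac34h_s\le h\le2^kh_s,\ |t'-t|\le2^{k+1}h_s\}.$$
If $y_s\in V$, then $\Gamma_c$ is univalent and omits $\alpha$ on the $(h_s/4)$-neighbourhood of $Q_s$. By Koebe's theorem there is $C_2$ such that, whenever $|\lambda(y_s)|\le\rho/C_2$, the $(h_s/8)$-neighbourhood of $Q_s$ is mapped into $V$.

In that case $\Gamma_c(D_s)$ projects to a subset $D_s^*$ of the torus. The projection is injective, because $G$ varies on $\Gamma_c(D_s)$ by a factor less than $2$. Koebe's theorem applied to $\log\lambda\circ\Gamma_c$ shows that the oscillation $o_s$ of $\log|\lambda\circ\Gamma_c|$ on $Q_s$ satisfies $o_s^2\le C\operatorname{area}D_s^*$. So, as long as $D_0^*,\dots,D_{s-1}^*$ are defined and disjoint, Cauchy–Schwarz gives
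$$\big|\log|\lambda(y_s)/\lambda(y_0)|\big|\le o_0+\dots+o_{s-1}\le C_3\sqrt{s\delta}.\tag{5}$$

The constants $C_2,C_3$ do not depend on $T_0$. Put $s_*=\lfloor C_3^2/\delta\rfloor+1$. Since $s_*\delta$ is bounded, we can fix a constant $T_0\ge C_3\sqrt{s_*\delta}+\log C_2$. By induction, $D_s^*$ is then defined for $s\le s_*$, up to and including the first overlap.

If $D_0^*,\dots,D_{s_*-1}^*$ were disjoint, the maximality of $y_0$ and (5) would give
$$s_*\delta\le\log|\lambda(y_{s_*})/\lambda(y_0)|\le C_3\sqrt{s_*\delta},$$
which is false. So there is a first $s_1<s_*$ such that $D_{s_1}^*$ meets some $D_{s_0}^*$ with $s_0<s_1$. Moreover,
$$\log|\lambda\circ\Gamma_c|=\log\delta+O(1)\quad\text{on }Q_0\cup\dots\cup Q_{s_1}.\tag{6}$$

**Step 3: a nearby periodic ray.** Put $m=s_1-s_0$. Comparing values of $G$, the overlap means that $\Gamma_c(x)=\psi^m(\Gamma_c(x'))$ for some $x\in D_{s_0}$ and $x'\in D_{s_1}$. Hence $x'-i\eta=2^{km}(x-i\eta)$ for a real number $\eta$ with $(2^{km}-1)\eta\in\mathbb Z$.

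Taking imaginary parts gives $|\eta-t|\le\frac25h_{s_0}$. Thus the part of the cone $\Sigma_\eta$ with $h_{s_0}\le h\le h_{s_1}$ lies in $Q_0\cup\dots\cup Q_{s_1}$.

The identity
$$\psi^m(\Gamma_c(\xi))=\Gamma_c\big(i\eta+2^{-km}(\xi-i\eta)\big)\tag{7}$$
holds near $\xi=x'$, and hence on $Q_{s_1}$. By analytic continuation and induction it holds along the whole ray $R_\eta$ below height $h_{s_1}$. So $R_\eta$ lands at $\alpha$. By (F2), $\eta\in\mathcal O$ and $q$ divides $m$.

Now $\Sigma_\eta\subset\mathcal D_c$, so (7) extends to all of $\Sigma_\eta$ below height $h_{s_1}$. By (7), the function $\log|\lambda(\Gamma_c(\xi))|-\sigma^{-1}\log(\operatorname{Re}\xi/h_0)$ is invariant under the contraction appearing there. On a fundamental domain it equals $\log\delta+O(1)$, by (6) and because $s_1\delta\le C$. This proves (4) for $\eta$, up to height $h_{s_1}$.

Applying $\psi^\nu$ for $0\le\nu<q\le m$ gives (4) for the other rays at $\alpha$, at least up to height $h_0$. ∎

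## 5. Decay of area

Put $X=A\cup\bigcup_{\eta\in\mathcal O}R_\eta$. The point $y$ of (F1) is not in $X$, since its rays have period $k<kq$. Let $Y$ be the component of $\mathbb C\setminus X$ containing $y$, and let $P$ be the component of $\{G<1\}\setminus X$ containing $y$.

At each point of $A$, only two rays can meet $\partial Y$. Let $\mathcal O_Y$ be the set of angles of the rays meeting $\partial Y$; it has at most $2k$ elements. Finally put
$$Z=\bigcup_{\eta\in\mathcal O}\Gamma_c(\Sigma_\eta).$$
Then $f(Z)\subset Z$ and $Z\supset\{G\ge1/2\}$. By Lemma 4, $Z\cup A$ is closed.

The next lemma needs no bound on the distortion of the map involved.

**Lemma 5.** *If $W$ is a bounded domain and $F:W\to P$ is a proper holomorphic map of degree at most $2$, then*
$$|F^{-1}(Z\cap P)|\ge\frac{|W|}{CN}.$$

*Proof.* Define $u:P\to[0,1]$ by $u=1$ off $Z$, and on $Z\cap P$ by
$$u(\Gamma_c(h+it))=\min\{1,\ \operatorname{dist}(t,\mathcal O_Y)/h,\ 2-2h\}.$$
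This function is locally Lipschitz and tends to $0$ at each point of $\partial P\setminus A$.

Let $L=32k$, and for $\nu\in\mathbb Z$ put
$$\chi_\nu=\max\{0,\,1-|\nu+L^{-1}\log d_A|\}.$$
These functions sum to $1$ off $A$, and at most two are nonzero at any point. Also $\int|\nabla\chi_\nu|^2\le4\pi k/L=\pi/8$.

We claim that
$$\int_{P\cap\{\chi_\nu>0\}}|\nabla u|^2\le CN.\tag{8}$$
By conformal invariance, the part $h'\le h\le h''$ of one cone contributes at most $C\log(h''/h')$. Only the cones with angles in $\mathcal O_Y$ matter, and the term $2-2h$ contributes $O(1)$. The part of a cone above the height $h_0$ of Lemma 4 contributes at most $CN$. Below that height, (4) shows that $\chi_\nu>0$ only when $\log h$ lies in an interval of length $C\sigma\le CN$. This proves (8).

Put $v_\nu=(u\chi_\nu)\circ F$, $W_\nu=\{\chi_\nu\circ F>0\}$ and $W'=\{u\circ F<1\}$. Each $v_\nu$ is locally Lipschitz and tends to $0$ at $\partial W$. The gradient of $u\circ F$ vanishes almost everywhere off $W'$. The planar Sobolev (isoperimetric) inequality and Cauchy–Schwarz give
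$$4\pi\int v_\nu^2\le\Big(\int|\nabla v_\nu|\Big)^2\le CN\,|W_\nu\cap W'|+\frac\pi2|W_\nu|.$$
Here we used that composition with $F$ at most doubles Dirichlet integrals.

Sum over $\nu$. Since $\sum v_\nu^2\ge1/2$ off $W'$, we obtain
$$2\pi(|W|-|W'|)\le CN|W'|+\pi|W|.$$
As $F(W')\subset Z$, the lemma follows. ∎

Put $b=k(r+2k+2)$.

**Lemma 6.** *There is a univalent branch $g:Y\to Y$ of $f^{-k}$ fixing $y$ and the ray $R_{\theta_0}$. The domains $B_\nu=g^{\nu b/k}(P)$, $\nu\ge0$, are decreasing, and $B_1\cap Z=\emptyset$. If $(\nu+1)b\le j$, the set $U$ of Lemma 3 satisfies $f^n(U)\subset B_\nu$.*

*Proof.* The components of $\mathbb C\setminus X$ are simply connected. By (F1), the rays $R_{\eta_\pm}$ and their landing point separate $c$ from every ray in the cycle of $R_{\theta_0}$. Since $f(X)\subset X$, we can pull $Y$ back univalently along this cycle. This defines $g$.

The map $g$ fixes $y$ and lowers $G$, so $g(P)\subset P$. By the Schwarz lemma, the iterates of $g$ converge to $y$ on $Y$.

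The angles of $Y$ at infinity form at most $2k$ open arcs. The map $g$ induces a map $g_*$ that sends each arc affinely into an arc, with slope $2^{-k}$. By continuation along rays,
$$g(\Gamma_c(2^kh+it))=\Gamma_c(h+ig_*(t))$$
whenever the right side is defined. By uniqueness of lifts of rays, a point $\Gamma_c(h+it)$ of $g^m(Y)$ has $t$ in the image of $g_*^m$.

Let $I$ be a periodic arc, say $g_*^m(I)\subset I$, and let $t^*\in\bar I$ be the fixed point of this contraction. The angle $t^*$ is periodic, so by (2) a thin cone around it lies in $\mathcal D_c$. For $t\in I$ and large $h$, the $g^m$-orbit of $\Gamma_c(h+it)$ stays in the image of a thinner cone. By Lindelöf's theorem it converges to the landing point of $R_{t^*}$. That point is therefore $y$, and $t^*\in\mathcal R$ by (F1).

After $2k$ steps, every arc has been mapped into a periodic arc. After $r+2$ further steps, its image lies within $2^{-k(r+2)}$ of $\mathcal R$. By Lemma 1(a), any point $\Gamma_c(h+it)\in B_1$ thus satisfies
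$$\operatorname{dist}(t,\mathcal O)\ge2^{-k(r+1)}-2^{-k(r+2)}\ge2^{-b}>h.$$
So $B_1\cap Z=\emptyset$.

Finally, $f^{n+\nu b}(U)=\Gamma_c(D(h+i\theta_0,h/10))$ with $h=2^{\nu b-j}\le2^{-b}$. This set meets $R_{\theta_0}$ and avoids $X$ by Lemma 1(a), so it lies in $P$. Its image under $g^{\nu b/k}$ is $f^n(U)$. ∎

**Proof of Proposition 2.** Put $E_\nu=\bigcup_{m\ge0}f^{-m}(B_\nu)$. We show that
$$|E_{\nu+1}|\le\Big(1-\frac1{CN}\Big)|E_\nu|.\tag{9}$$

Call the components of $f^{-m}(\{G<1\}\setminus X)$ *pieces of depth $m$*. Two pieces are disjoint, or the deeper one lies in the other. The domain $B_\nu$ is a piece of depth $\nu b$.

Suppose $z\in E_\nu$ first enters $B_\nu$ at time $m$, and let $W$ be the piece of depth $m+\nu b$ containing $z$. The pieces $W,f(W),\dots,f^m(W)=B_\nu$ are pairwise disjoint, since an inclusion between two of them would make $z$ enter $B_\nu$ earlier. Hence all points of $W$ have first entry time $m$, and these domains $W$ partition $E_\nu$. Also, the critical point lies in at most one of the listed pieces. So $F=f^{m+\nu b}:W\to P$ is proper of degree at most $2$.

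Let $z'\in W\cap E_{\nu+1}$. Then $f^{m'}(z')\in B_{\nu+1}\subset B_\nu$ for some $m'$, necessarily with $m'\ge m$. So $f^{m'-m}(F(z'))\in B_1$. As $Z$ is forward invariant and misses $B_1$, we get $F(z')\notin Z$. Applying Lemma 5 and summing over $W$ gives (9).

We have $|E_0|\le|\{G<1\}|\le C$. Take $\nu=\lfloor j/b\rfloor-1$, which is nonnegative by (3). Lemmas 3 and 6 give
$$\omega_j\le7|E_\nu|\le C\Big(1-\frac1{CN}\Big)^{\nu}.$$
Since $b\le Cr$, the proposition follows. ∎

## 6. Proof of the upper bounds

Let $\varepsilon$ be small, put $\ell=\log(1/\varepsilon)$, and fix $\theta\in\Theta$. We divide the indices $j\ge0$ into three classes.

**Neutral indices.** Call $j$ *neutral* if $\delta_j<\kappa q\varepsilon^2$, where $\kappa$ is a small constant. By Lemma 1(b), $|\mu-e^{2\pi ip/q}|\le C\sqrt\kappa\,\varepsilon$. By Lemma 1(c), $c_j$ is then within $C\sqrt\kappa\,\varepsilon$ of one of the points $\gamma(e^{2\pi ip/q})\in M$. In particular $\omega_j\le C\sqrt\kappa\,\varepsilon$. Fix $\kappa$ so small that all arcs of $S_\theta$ with neutral index are covered by discs of total diameter at most $\varepsilon/4$.

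For the remaining indices, Proposition 2 gives
$$\omega_j\le Ce^{-j/K_j},\qquad K_j:=C_4\,r\ell/\delta_j\le K:=C_5\,\ell\varepsilon^{-2}.$$

**Late indices.** Call a remaining index *late* if $j\ge8\ell K_j$. Then $\omega_j\le C\varepsilon^4e^{-j/(2K)}$. So the late arcs have total diameter at most $C\varepsilon^4K\le\varepsilon/4$.

**Active indices.** All other indices are *active*. They satisfy
$$j+1\le C\,r\ell^2/\delta_j\le C\ell^2\varepsilon^{-2}.\tag{10}$$

The diameter of a connected set is at most the sum of the diameters in any countable cover. Hence, for every $J\ge0$,
$$\operatorname{diam}\Gamma\big((0,2^{-J}h_\theta]+i\theta\big)\le\frac\varepsilon2+C\sum_{j\ge J,\ j\text{ active}}\omega_j.\tag{11}$$

**Proof of Theorem B.** We may assume $J$ is large. Take $\varepsilon=C'J^{-1/2}\log J$ with $C'$ a large constant. By (10) there is no active index $j\ge J$, so (11) gives the first statement.

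Since $\omega_j\le Cd_l$ for all $j$, it follows that
$$\operatorname{diam}S_\theta\le C\big(Jd_l+J^{-1/2}\log J\big)\qquad(J\ge2).$$
Take $J=\lceil d_l^{-2/3}\rceil+1$ and use (1). ∎

**Proof of Theorem A(1).** Suppose $\operatorname{diam}S_\theta>\varepsilon$. Apply (11) with $J=0$, then Cauchy–Schwarz, then (10). With all sums taken over active indices,
$$\varepsilon^2\le C\sum\frac1{j+1}\cdot\sum(j+1)\omega_j^2\le C\ell^3\sum\frac r{\delta_j}\,\omega_j^2.$$
By (1), it therefore suffices to prove
$$\sum_{\theta\in\Theta}\ \sum_{j\text{ active}}\frac r{\delta_j}\,\omega_j^2\le C\ell^2.\tag{12}$$

As $(\theta,j)$ varies, the discs $D(x_j,2^{-k-2}\operatorname{Re}x_j)$ are pairwise disjoint modulo $i\mathbb Z$. This is clear for discs at different heights. At a common height $2^{-m}$, the angles are distinct multiples of $1/(2^m(2^k-1))$, which again gives disjointness. The images of these discs under $\Gamma$ are thus disjoint. They have area $\asymp\omega_j^2$ and diameter $\asymp\omega_j$, and they lie in a bounded set.

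If $\delta_j\ge\delta_0$, then $r/\delta_j\le C$ by Lemma 1(b). These terms contribute $O(1)$ to (12).

Group the other terms by the integers $a,a'$ with
$$2^{-a-1}<\delta_j\le2^{-a},\qquad2^{a'}\le r<2^{a'+1}.$$
Since $\delta_j\ge\kappa\varepsilon^2$ and $r\le C/\delta_j$, there are $O(\ell^2)$ groups, and $2^{-a}\le C2^{-a'}$ in each.

By Lemma 1, $c_j$ is within $C2^{-a}$ of one of the arcs
$$\gamma\big(\{|w|=1,\ |w-1|\le C2^{-a'}\}\big)\subset M.$$
These arcs have total length at most $C2^{-a'}$. It follows that $\omega_j\le C2^{-a}$, and that all the image discs of the group lie in a set of area at most $C2^{-a-a'}$. The weight $r/\delta_j$ is at most $2^{a+a'+2}$. So each group contributes $O(1)$, which proves (12). ∎

## 7. The exponent two is optimal

Let $\mathcal S$ be the set of $c\in M'\cap\partial M$ such that $f_c$ has a non-recurrent critical point and no parabolic cycle.

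This set has Hausdorff dimension $2$. For $M'=M$ this is [Sh, Corollary 3], since parabolic parameters are countable. In general, $M'$ contains a primitive copy. The straightening of a primitive copy is quasiconformal [Ly, QC Theorem], and its inverse preserves the conditions defining $\mathcal S$. Planar quasiconformal maps preserve the property of having dimension $2$ [GV].

Remove from $\mathcal S$ the countably many landing points of parameter rays with angles in $\Theta$.

**Lemma 7.** *For each $c_0\in\mathcal S$ there is a constant $K$ such that $\operatorname{dist}(c_0,\Delta_t)\le K\operatorname{diam}\Delta_t$ for infinitely many $t$.*

*Proof.* Constants may now depend on $c_0$. Put $z_m(c)=f_c^m(c)$. By Mañé's theorem [Ma], the closure of $\{z_m(c_0)\}$ is a hyperbolic set. It moves holomorphically for $c$ near $c_0$ [Sh, (1.2)]. Let $\xi_m(c)$ be the continuation of $z_m(c_0)$ in this set.

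Since $c_0\in\partial M$, the function $c-\xi_0(c)$ is not identically zero. Let $\nu\ge1$ be its order of vanishing at $c_0$, and put
$$D_m(c)=(f_c^m)'(\xi_0(c)),\qquad\rho_m=|D_m(c_0)|^{-1/\nu}.$$
Then $\rho_m\to0$ exponentially, and $\log|D_m(c)/D_m(c_0)|=O(m|c-c_0|)$. The branch of $f_c^{-m}$ sending $\xi_m(c)$ to $\xi_0(c)$ is univalent on a disc of fixed radius. So, by Koebe's theorem,
$$|(z_m-\xi_m)(c_0+\rho_mw)|\asymp|w|^\nu$$
for $w$ in a small fixed disc.

Along a subsequence of multiples $m$ of $k$, the functions $z_m(c_0+\rho_mw)$ therefore converge to a nonconstant holomorphic function. Its value at $0$ lies in the Julia set of $f_{c_0}$. Iterates of a neighbourhood of a Julia point eventually cover $\overline{D(0,10)}$. So for some fixed multiple $m'$ of $k$,
$$z_{m+m'}(c_0+\rho_mw)\longrightarrow\Xi(w)$$
locally uniformly, where $\Xi$ takes every value in $\overline{D(0,10)}$.

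*Carrots.* Choose $w_1$ with $\Xi(w_1)=10$. For large $m$, a disc of radius $\asymp\rho_m$ about $c_0+\rho_mw_1$ lies outside $M$. Write its centre as $\Gamma(x)$. Then $\omega(x)\asymp\rho_m$, and $\operatorname{Re}x\to0$ as $m\to\infty$.

Choose a dyadic $t$ of generation $l$ such that $2^{-l}+it$ is at bounded hyperbolic distance from $x$, modulo $i\mathbb Z$. Koebe's theorem gives $\operatorname{diam}\Delta_t\ge\rho_m/C$ and $\operatorname{dist}(c_0,\Delta_t)\le C\rho_m$. Since $l\to\infty$, infinitely many $t$ occur.

*Decorations.* Let $\beta(c)$ be the landing point of the dynamical ray of angle $0$. For $c\in M'$ near $c_0$, the $f_c^k$-orbit of $c$ stays in the closed sector bounded by $R_{\theta_\pm}$ that contains $c$. This sector moves continuously with $c$ and does not contain $\beta(c)$. So that orbit stays a definite distance from $\beta(c_0)$.

Choose $w_1$ with $\Xi(w_1)=\beta(c_0)$. By the previous paragraph, there is $\kappa>0$ such that $D(c_0+\rho_mw_1,2\kappa\rho_m)$ misses $M'$ for large $m$. By Hurwitz's theorem, the concentric disc of half the radius contains a parameter $c$ with $z_{m+m'}(c)=\beta(c)$.

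This parameter lies in $M\setminus M'$, hence in a decoration $\Delta_t$. The root of $\Delta_t$ lies in $M'$, so $\operatorname{diam}\Delta_t\ge\kappa\rho_m$, while $\operatorname{dist}(c_0,\Delta_t)\le C\rho_m$. Each decoration is closed and does not contain $c_0$, so infinitely many $t$ occur. ∎

**Proof of Theorem A(2).** Suppose $\sum_t(\operatorname{diam}\Delta_t)^s<\infty$. For an integer $K$, consider the points that lie within $K\operatorname{diam}\Delta_t$ of $\Delta_t$ for infinitely many $t$. Covering this set by the tails of the family shows that it has $s$-dimensional Hausdorff measure zero. By Lemma 7, countably many such sets cover $\mathcal S$. Hence $s\ge\dim_H\mathcal S=2$. ∎
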